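\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.4cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\nosubsection}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Mir}{\mathrm{Mir}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\FJ}{\mathcal{FJ}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
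\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\vi}{\varphi}
\newcommand{\bt}{\mathbf t}
\newcommand{\aut}[1]{\Pi^{\mathrm{aut}}_{\phi_{#1}}}

\title[Constant terms of Fourier--Jacobi coefficients]{Constant terms of Fourier--Jacobi coefficients and the non-tempered Gan--Gross--Prasad conjecture for $\Mp_{2n}\times\Sp_{2m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Haan's theorem on the non-tempered Gan--Gross--Prasad conjecture for symplectic-metaplectic pairs of arbitrary corank: for the parameters $(\sigma\boxtimes[1])\boxplus M'$ and $(\sigma\boxtimes[2])\boxplus N'$ with $L(\frac12,M'\times\sigma)\ne0$, a nonzero Fourier--Jacobi period forces the extended central $L$-value to be nonzero. The proof rests on one computation, the constant term of a Fourier--Jacobi coefficient, which we use globally and at one unramified place. The tempered implication is proved on the way. We also show that the period in the theorem converges absolutely.
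\end{abstract}

\maketitle

\section{\textbf{Introduction}}

\nosubsection{Motivation and context}
The Gan--Gross--Prasad (GGP) conjecture ties Bessel and Fourier--Jacobi periods to central values of Rankin--Selberg $L$-functions. It was stated for tempered parameters in \cite{GGP1} and for all discrete $A$-parameters in \cite{GGP2}. Haan \cite{Ha} proved one of its implications for a family of symplectic-metaplectic pairs in which neither parameter is tempered. The purpose of this paper is to give a simpler proof of that theorem.

\nosubsection{Fourier--Jacobi periods}
Let $F$ be a number field, $\psi$ a nontrivial character of $F\backslash\A$, and $W_k$ a symplectic space of dimension $2k$. We write $(G_k,G'_k)$ for $(\Sp_{2k},\Mp_{2k})$ or for $(\Mp_{2k},\Sp_{2k})$ and treat the two choices together. Forms on $\Mp_{2k}$ are always genuine.

Let $r=n-m\ge0$ and $W_n=X\oplus W_m\oplus X^*$, where $X$ is isotropic with basis $e_1,\dots,e_r$. Let $N_{n,r}$ be the unipotent radical of the stabilizer of the corresponding flag. For $r\ge1$ it maps onto the Heisenberg group of $W_m$. Let $\nu_{W_m}$ be the Weil representation of $N_{n,r}\rtimes\Mp_{2m}$ attached to $\psi^{-1}$, twisted by the character $u\mapsto\psi^{-1}(\sum_{i<r}u_{i,i+1})$, and let $\Theta_f$ be the theta series of $f\in\nu_{W_m}$. For automorphic forms $\vi$ on $G_n$ and $\vi'$ on $G'_m$, the Fourier--Jacobi coefficient and period are
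\begin{equation}\label{period}
\cF(\vi,f)(g)=\int_{[N_{n,r}]}\vi(ug)\Theta_f(ug)\,du,
\qquad
\FJ(\vi,\vi',f)=\int_{[\Sp_{2m}]}\cF(\vi,f)(g)\vi'(g)\,dg.
\end{equation}
When neither form is cuspidal, \cite{Ha} uses the regularization of \cite{H}, which extends the ordinary integral. In the situation of Theorem~\ref{A} the double integral converges absolutely, so the period is simply \eqref{period}; see Lemma~\ref{conv} and Remark~\ref{reg}.

\nosubsection{The global GGP conjecture}
Let $M$ and $N$ be discrete global $A$-parameters for $G_n$ and $G'_m$, with associated global $L$-packets $\aut M$ and $\aut N$. The pair is \emph{relevant} if one can write $M=\boxplus_i\,\tau_i\boxtimes[n_i]$ and $N=\boxplus_i\,\tau_i\boxtimes[m_i]$ with $|n_i-m_i|=1$. Here $[d]$ is the irreducible representation of $\mathrm{SL}_2(\mathbb C)$ of dimension $d+1$, and $[-1]=0$. Let $(\Ad,\Ad')$ be $(\wedge^2,\Sym^2)$ if $G=\Sp$ and $(\Sym^2,\wedge^2)$ if $G=\Mp$, and put
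\[
L(z,M,N)=\frac{L(z+\frac12,M\times N)}{L(z+1,M,\Ad)\,L(z+1,N,\Ad')}.
\]
For a relevant pair, \cite[Conjecture 9.1]{GGP2} predicts that $\FJ$ is nonzero on some member of $\aut M\times\aut N$ exactly when this function is nonzero at $z=0$.

\nosubsection{Known results}
For tempered parameters, the implication from periods to $L$-values goes back to Ginzburg, Jiang and Rallis \cite{GJR}, whose proof was completed in \cite{GJLR}. They assume that the transfers to general linear groups are cuspidal. Yamana \cite{Y}, following Ichino--Yamana \cite{IY}, treated all tempered parameters with $n=m$, and Haan \cite[Theorem 4]{Ha} treated all coranks. For Bessel periods see Jiang--Zhang \cite{JZ}, and for Fourier--Jacobi periods on unitary groups see Boisseau--Lu--Xue \cite{BLX}. Other non-tempered cases are studied in \cite{Bo,HK}. The only earlier proof of Theorem~\ref{A} that we know is the one in \cite{Ha}.

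\nosubsection{Main results}

\begin{main}[{Haan \cite[Theorem 1]{Ha}}]\label{A}
Let $M'$ and $N'$ be discrete tempered global $A$-parameters of opposite types. Let $\sigma$ be an irreducible unitary cuspidal representation of $\GL_a(\A)$ which has the type of $N'$ and is not a summand of $N'$. Suppose that
\[
M=(\sigma\boxtimes[1])\boxplus M',\qquad N=(\sigma\boxtimes[2])\boxplus N'
\]
are discrete parameters for $G_n$ and $G'_m$, with $n\ge m$. Then $(M,N)$ is relevant. If $L(\frac12,M'\times\sigma)\ne0$, then for all $\pi_1\in\aut M$ and $\pi_2\in\aut N$,
\[
\FJ(\pi_1,\pi_2,\nu_{W_m})\ne0\quad\Longrightarrow\quad L(z,M,N)\big|_{z=0}\ne0.
\]
\end{main}

We deduce this from a statement in which the smaller group carries a cusp form. Write $\cE^0(\tau,\pi)$ and $\cE^1(\tau,\pi)$ for the spaces of residues at $s=\frac12$ and $s=1$ of the Eisenstein series induced from $\tau|\cdot|^s\boxtimes\pi$.

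\begin{main}\label{B}
Let $M'$ and $N_0$ be discrete tempered global $A$-parameters of opposite types, and let $\rho\in\aut{M'}$ and $\rho'\in\aut{N_0}$. Let $\pi$ be either $\rho$ or a nonzero representation $\cE^0(\sigma,\rho)$, with $\sigma$ cuspidal of type opposite to $M'$. Suppose that $\pi$ and $\rho'$ are representations of $G_n$ and $G'_m$ with $n\ge m$. Then
\[
\FJ(\pi,\rho',\nu_{W_m})\ne0\quad\Longrightarrow\quad L(\tfrac12,M'\times N_0)\ne0.
\]
\end{main}

The case $\pi=\rho$ is the tempered implication \cite[Theorem 4]{Ha}. As in \cite{Ha}, the packets are those of the endoscopic classification \cite{Ar,Li}, and we inherit its hypothesis, the twisted weighted fundamental lemma. No case of the GGP conjecture and no lemma of \cite{Ha} is assumed.

\nosubsection{Strategy of the proofs}
The hard point in \cite{Ha} is the vanishing of a regularized period between an Eisenstein series on the larger group and a residue $\cE^1$ on the smaller one. Its proof uses Bernstein--Zelevinsky derivatives when $a\ge2$ and the theta correspondence when $a=1$. We do not need this statement, nor regularized periods of Eisenstein series, nor local uniqueness of Fourier--Jacobi models.

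\textbf{Step 1: One constant term.}
The constant term of $\cF(\vi,f)$ consists of the Fourier--Jacobi coefficient of the constant term of $\vi$, with exponent raised by $\frac12$, and of deeper coefficients. Locally, this gives a short induction showing that $\cE^1$, placed on the \emph{larger} group, has zero period against every cusp form with tempered parameter. The induction covers all sizes of the general linear block at once.

\textbf{Step 2: Theorem~\ref{B}.}
Let $\tau$ be a summand of $M'$. By Step 1 the deeper coefficients of $\cE^1(\tau,\pi)$ drop out, so its Fourier--Jacobi coefficient has the single exponent $-1+\frac12$ along $\tau\boxtimes\rho'$. This forces the Eisenstein series of $\tau\boxtimes\rho'$ to have a pole at $\frac12$, whence $L(\frac12,\tau\times N_0)\ne0$.

\textbf{Step 3: Theorem~\ref{A}.}
We have $\pi_1=\cE^0(\sigma,\rho)$ and $\pi_2=\cE^1(\sigma,\rho')$. By Step 1 the period of $(\pi_1,\pi_2)$ is controlled by those of $(\rho,\rho')$ and $(\pi_1,\rho')$. These are the two cases of Theorem~\ref{B}.

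Several ingredients are borrowed. Step 2 is the method of \cite{GJR}, applied to one isobaric summand at a time as in \cite{IY,Y}; these papers also obtain vanishing from one degenerate unramified component. The global formula in Step 1 is a form of the tower property of \cite[Chapter 7]{GRS}, and running its root exchanges backwards is the idea of \cite{GJLR}. The irreducibility argument in Section~\ref{sec:res} follows \cite{Y}, and the computations of signs and of orders in Section~\ref{sec:non} follow \cite{Ha}. All of these are proved below. What we add is the induction in Proposition~\ref{local}, the residual case of Theorem~\ref{B} with its use in Step 3, and Lemma~\ref{conv}.

\nosubsection{Organization of the paper}
Section~\ref{sec:pre} lists the standard facts we use. Section~\ref{sec:const} contains the constant term computation, and Section~\ref{sec:res} constructs the residues. Theorems~\ref{B} and~\ref{A} are proved in Sections~\ref{sec:B} and~\ref{sec:non}.

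\section{\textbf{Preliminary}}\label{sec:pre}

\subsection{Notations}
We write $[H]=H(F)\backslash H(\A)$. Automorphic forms are smooth and of uniform moderate growth, so that the adelic group acts on them. Sections defining Eisenstein series are finite under a maximal compact subgroup $K$. Let $P_j$ be the standard parabolic subgroup of $G_k$ with Levi factor $\GL_j\times G_{k-j}$, so that $P_0=G_k$, and let $\vi_{P_j}$ be the constant term along it. Normalized induction is written with $\times$ and $\rtimes$. For a local character $\chi$, define $e(\chi)\in\mathbb R$ by $|\chi|=|\cdot|^{e(\chi)}$. For $t>0$, let $\bt\in\GL_b(\A)$ be the positive archimedean scalar with $|\det\bt|=t$.

On $\Mp$, the general linear inducing data are twisted by the genuine character $\gamma_\psi\circ\det$. The Weil representation carries the inverse twist. The two cancel in every period and do not affect $e(\chi)$, so we omit both.

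For $W_{m+b}=Y\oplus W_m\oplus Y^*$ we use the mixed model of the Weil representation, on Schwartz functions $f$ on $Y^*$ with values in the Weil representation of $W_m$ \cite[Chapitre 2]{MVW}. In it:
\begin{itemize}
\item $\Mp_{2m}$ and the Heisenberg group of $W_m$ act on the values;
\item $Y^*$ acts by translation, and $h\in\GL(Y)$ sends $f$ to $|\det h|^{1/2}f(h^*\,\cdot)$;
\item $f\mapsto f(0)$ is invariant under $Y$ and under the unipotent radical $U'$ of the stabilizer of $Y$;
\item on the value at the last basis vector of $Y^*$, the group $U'$ acts through its Heisenberg quotient.
\end{itemize}

\subsection{$L$-functions}\label{Lfun}
All $L$-functions are completed. Let $\tau,\tau'$ be self-dual irreducible unitary cuspidal representations of general linear groups. We use the following facts \cite{JS,Sh,MW1,Gr}. The functions $L(s,\tau\times\tau')$, $L(s,\tau,\Sym^2)$ and $L(s,\tau,\wedge^2)$ have no zeros with $\Re s\ge1$ or $\Re s\le0$. Their only possible poles are simple ones at $0$ and $1$. These occur exactly when, respectively, $\tau\simeq\tau'$, $\tau$ is orthogonal, and $\tau$ is symplectic. Moreover, at every place
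\begin{equation}\label{JS}
\tau_v\simeq\delta_1|\cdot|^{x_1}\times\dots\times\delta_k|\cdot|^{x_k},
\qquad\delta_i\text{ tempered},\quad\tfrac12>x_1>\dots>x_k>-\tfrac12.
\end{equation}

\subsection{Discrete global $A$-parameters and their packets}
A discrete parameter is a multiplicity-free formal sum $M=\boxplus_i\,\tau_i\boxtimes[d_i]$, with $\tau_i$ as above. For $\Sp_{2k}$ all summands are orthogonal, the dimension is $2k+1$ and the determinant is trivial. For $\Mp_{2k}$ all summands are symplectic and the dimension is $2k$. The parameter is \emph{tempered} if all $d_i=0$. Put $\phi_M=\boxplus_i\boxplus_{j=0}^{d_i}\tau_i|\cdot|^{d_i/2-j}$; the $L$-functions of $M$ are those of $\phi_M$. The set $\aut M$ consists of the irreducible discrete automorphic representations $\pi$ such that every $\pi_v$ lies in the $L$-packet of $\phi_{M,v}$.

Each member $\pi_v$ of the local $A$-packet $\Pi_{M_v}$ carries a sign $\langle i,\pi_v\rangle$ for each summand $i$ of $M$. We need two parts of the classification.
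\begin{enumerate}
\item[(A1)] (\cite[Theorem 1.5.2]{Ar}, \cite[Theorem 5.4.1]{Li}.) The discrete spectrum is the direct sum, over all $M$, of those $\bigotimes_v\pi_v$ with $\pi_v\in\Pi_{M_v}$ that satisfy, for all $i$,
\begin{equation}\label{mult}
\prod_v\langle i,\pi_v\rangle
=\epsilon_i^{\,d_i+1}\prod_{j\ne i}\epsilon(\tfrac12,\tau_i\times\tau_j)^{\min(d_i,d_j)+1}.
\end{equation}
Here $\epsilon_i=1$ for $\Sp$ and $\epsilon_i=\epsilon(\frac12,\tau_i)$ for $\Mp$.
\item[(A2)] (\cite[Proposition 7.4.1]{Ar}, \cite[Proposition 6.3.4]{Li}; packets of unbounded parameters are defined from these by parabolic induction.) The $L$-packet of $\phi_{M,v}$ consists of Langlands quotients. Their general linear data are given by the part of $\phi_{M,v}$ of positive exponent, and their tempered datum $\pi_0$ runs over the packet of the bounded part. Each occurs exactly once in $\Pi_{M_v}$. Its sign at $i$ is the sign that $\pi_0$ assigns to the bounded part of the $i$-th summand.
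\end{enumerate}
In particular, members of $\aut M$ occur with multiplicity one in the discrete spectrum. If $M$ is tempered they are cuspidal. Indeed, a residual representation has a nonzero real cuspidal exponent \cite[I.4.11]{MW2}, which would give $\phi_M$ a non-unitary summand by \cite{JS}.

\section{\textbf{Constant terms and Jacquet modules of Fourier--Jacobi coefficients}}\label{sec:const}

Fix $n\ge m\ge0$ and $b\ge1$, and put $r=n-m$. Add $Y\oplus Y^*$, with $\dim Y=b$, to both $W_n$ and $W_m$. We order a basis of $Y\oplus X$ with that of $Y$ first, so that $P=P_b$ is the stabilizer of $Y$ in $G_{n+b}$. Let $P'=\mathsf MU'$ be its stabilizer in $G'_{m+b}$. Then
\begin{equation}\label{mod}
\delta_P^{1/2}(\bt)=t^r\delta_{P'}^{1/2}(\bt).
\end{equation}
Let $U_0\subset N_{n+b,r+b}$ be the unipotent radical of $P_{b+r}$. It acts in $\nu_{W_m}$ through its Heisenberg quotient. The mirabolic subgroup $\Mir_{b+r}\subset\GL(Y\oplus X)$, with last row $(0,\dots,0,1)$, acts trivially on this quotient.

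For $1\le j\le r$ we use the following subgroups of $\GL(Y\oplus X)$. Put
\[
R_j=1+\Hom(Y,Fe_j),\qquad C_j=1+\Hom(Fe_j,Y),
\]
and let $D_j$ be the unipotent radical of the parabolic subgroup with ordered blocks
\[
Fe_1,\ \dots,\ Fe_{j-1},\ Y\oplus Fe_j,\ Fe_{j+1},\ \dots,\ Fe_r.
\]
Each $D_j$ lies in $\Mir_{b+r}$ and has the character $\lambda(d)=\psi^{-1}(\sum_{i<r}d_{e_i,e_{i+1}})$. The group $\GL(Y)$ normalizes $D_j$ and $\lambda$, and conjugation by $h\in\GL(Y)$ multiplies the measure on $R_j$ by $|\det h|^{-1}$. Inspection of the root subgroups gives two facts.
\begin{enumerate}
\item[(G1)] $N_{n+b,r}U'=U_0D_r\rtimes R_r$. In the mixed model of $\nu_{W_{m+b}}$, the group $R_r\simeq Y^*$ acts by translation, and $U_0D_r$ acts on $f(0)$ by $\nu_{W_m}\otimes\lambda$.
\item[(G2)] For $j<r$ put $D'=D_j\cap D_{j+1}$. Then $D_j=D'\rtimes C_{j+1}$ and $D_{j+1}=D'\rtimes R_j$. For $p\in R_j$ and $q\in C_{j+1}$ the commutator $[p,q]$ lies in $1+\Hom(Fe_{j+1},Fe_j)\subset D'$, and $\lambda([p,q])$ is a perfect pairing.
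\end{enumerate}

\subsection{The global formula}
Fix a cusp form $\vi'$ on $G'_m$ and $f_2\in\nu_{W_m}$. For an automorphic form $\vi$ on $G_{n+b}$ and $f_1\in\cS(Y^*(\A))$, put
\begin{align*}
\cP_j(g)&=\FJ\bigl(\vi_{P_j}(\,\cdot\,g)|_{G_{n+b-j}},\vi',f_2\bigr)&&(0\le j\le b),\\
\cQ(h)&=\int_{[\Sp_{2m}]}\cF(\vi,f_1\otimes f_2)_{P'}(xh)\,\vi'(x)\,dx&&(h\in\GL_b(\A)).
\end{align*}
For a cusp form $\xi$ on $\GL_b$ and a function $I$, write $I^\xi(g)=\int_{[\GL_b]^1}I(hg)\xi(h)\,dh$.

\begin{prop}\label{const}
Let $\mathcal A$ be a $G_{n+b}(\A)$-stable space of automorphic forms such that $\cP_0=\dots=\cP_{b-1}=0$ for every $\vi\in\mathcal A$.
\begin{enumerate}
\item For $\vi\in\mathcal A$,
\[
\cQ^\xi(\bt)=t^{\frac12-r}\int_{R_r(\A)}\!\cdots\int_{R_1(\A)}\cP_b^\xi(\bt\,p_1\cdots p_r)\,f_1(p_r)\,dp_1\cdots dp_r.
\]
For $r=0$ the right side means $t^{1/2}\cP_b^\xi(\bt)f_1(0)$.
\item If $\cP_b^\xi\ne0$ for some $\vi\in\mathcal A$, then $\cQ^\xi(1)\ne0$ for some $\vi\in\mathcal A$ and some $f_1$.
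\end{enumerate}
\end{prop}

\begin{proof}
The function
\[
I(g)=\int_{[\Sp_{2m}]}\int_{[U_0]}\vi(uxg)\,\Theta_{f_2}(ux)\,\vi'(x)\,du\,dx
\]
is left $\Mir_{b+r}(F)$-invariant and of uniform moderate growth. For $1\le j\le b+r$, let $I^{(j)}$ be its integral against $\psi^{-1}(\sum_{i\ge j}u_{i,i+1})$ over the adelic quotient of the standard unipotent radical of type $(j,1,\dots,1)$. Then $I^{(1)}=\cP_0$. For $j\le b$ and $j<b+r$, Fourier expansion along column $j+1$ gives
\[
I^{(j+1)}(g)=\cP_j(g)+\sum_{\gamma\in\Mir_j(F)\backslash\GL_j(F)}I^{(j)}(\gamma g).
\]
The hypothesis therefore gives $I^{(b)}=0$ and, if $r\ge1$, $I^{(b+1)}=\cP_b$.

Suppose $r=0$, so that $U_0=U'$ and $I=I^{(b)}=0$. Write the theta series in $\cQ(h)$ as a sum over $y\in Y^*(F)$. The term $y=0$ gives $|\det h|^{1/2}\cP_b(h)f_1(0)$. Any other $y$ is the translate of the last basis vector by some $\gamma\in\GL_b(F)$, and gives a multiple of $I(\gamma h)=0$. Both assertions follow.

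Suppose $r\ge1$, and put $I_j(g)=\int_{[D_j]}I(dg)\lambda(d)\,dd$. Thus $I_1=I^{(b+1)}=\cP_b$. By (G1), the sum over $Y^*(F)$ in the theta series unfolds the integral over $[R_r]$, and
\begin{equation}\label{unfold}
\cQ(h)=|\det h|^{-1/2}\int_{R_r(\A)}I_r(hp)f_1(p)\,dp.
\end{equation}
For $j<r$, let $I'$ be the integral of $I$ against $\lambda$ over $[D']$. By (G2), the numbers $I_j(pg)$ with $p\in R_j(F)$ are the Fourier coefficients of $q\mapsto I'(qg)$ on $[C_{j+1}]$. Hence $I'(g)=\sum_{p\in R_j(F)}I_j(pg)$, and symmetrically $I'(g)=\sum_{q\in C_{j+1}(F)}I_{j+1}(qg)$. Integrating over $[R_j]$ and $[C_{j+1}]$, we obtain
\begin{equation}\label{exch}
I_{j+1}(g)=\int_{R_j(\A)}I_j(pg)\,dp,\qquad I_j(g)=\int_{C_{j+1}(\A)}I_{j+1}(qg)\,dq.
\end{equation}
Since $I'$ has uniform moderate growth, the sums of the absolute values of its Fourier coefficients have moderate growth in $g$. So \eqref{unfold} and \eqref{exch} may be integrated against $\xi$, and they hold for $\cQ^\xi$ and the $I_j^\xi$.

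Now \eqref{unfold} and the first identity in \eqref{exch} give (1), each $p_j$ with $j<r$ contributing $t^{-1}$ as it moves past $\bt$. The second identity shows that $I_1^\xi\ne0$ implies $I_r^\xi\ne0$. After translating $\vi$ we have $I_r^\xi(1)\ne0$, and then \eqref{unfold} gives (2) for a suitable $f_1$.
\end{proof}

\subsection{The local formula}
In this subsection $F$ is a $p$-adic field. For a smooth representation $V$ of $G_k$ and $m<k$, put $\cF_m(V)=(V\otimes\nu_{W_m})_{N_{k,k-m}}$. This is an exact functor to smooth representations of $G'_m$. Let $\Jac$ be the normalized Jacquet functor along $P_1$.

\begin{lem}\label{seq}
Let $V$ be a smooth representation of $G_{n+1}$ and let $m<n$. There is an exact sequence of $\GL_1\times G'_m$-modules
\[
0\longrightarrow V^\circ\longrightarrow\Jac\cF_{m+1}(V)\longrightarrow|\cdot|^{1/2}\otimes\cF_m(\Jac V)\longrightarrow0
\]
in which $V^\circ$, as a $G'_m$-module, is a direct sum of copies of $\cF_m(V)$.
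\end{lem}

\begin{proof}
Take $b=1$ and put $V_j=(V\otimes\nu_{W_m}\otimes\lambda)_{U_0D_j}$. By (G1), the restriction of $\nu_{W_{m+1}}$ to $U_0D_rR_r$ is compactly induced from $\nu_{W_m}\otimes\lambda$. So integration over $R_r$, as in \eqref{unfold}, is an isomorphism $\cF_{m+1}(V)_{U'}\simeq|\cdot|^{-1/2}V_r$.

By (G2) and the Stone--von Neumann theorem, the coinvariants under $U_0D'$ form the space $C_c^\infty(R_j,V_j)$, with $R_j$ acting by translation. So integration over $R_j$, as in \eqref{exch}, is an isomorphism $V_{j+1}\simeq|\cdot|^{-1}V_j$. Altogether $\cF_{m+1}(V)_{U'}\simeq|\cdot|^{1/2-r}V_1$.

Finally, $V_1$ is a module for $\GL_1\ltimes C_1=\Mir_2$. Its $C_1$-coinvariants are $\cF_m$ of the unnormalized Jacquet module of $V$. The kernel of the map to these coinvariants is compactly induced from $(V_1)_{C_1,\psi}=\cF_m(V)$, by \cite[Proposition 3.2]{BZ}. Normalizing with \eqref{mod} gives the lemma.
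\end{proof}

Call an irreducible representation \emph{degenerate} if it is a subquotient of some $\chi_1\times\dots\times\chi_l\rtimes V_0$, where the $\chi_i$ are characters of $\GL_1$ and $V_0$ is one of
\[
(\mu\circ\det\nolimits_{\GL_2})\rtimes1\quad\text{with }e(\mu)\ge\tfrac12,
\qquad\text{or the trivial representation of }\Sp_2.
\]
The real exponents of $\GL_1$ in $\Jac V_0$ are $\pm e(\mu)-\frac12$ in the first case and $-1$ in the second. None lies in the open interval $(-1,0)$.

\begin{prop}\label{local}
Let $V$ be a degenerate representation of $G_k$, let $m<k$, and let $\xi_1,\dots,\xi_m$ be characters with $|e(\xi_i)|<\frac12$. Then
\[
\Hom_{G'_m}\bigl(\cF_m(V),\ \xi_1\times\dots\times\xi_m\rtimes1\bigr)=0.
\]
\end{prop}

\begin{proof}
We use induction on $m$, for all $k$ at once. The space $\cF_0(V)$ is a Whittaker module. It vanishes by Rodier's heredity theorem \cite{Ro}, whose proof is the same on the cover, because $V$ is a subquotient of a representation induced from a character of a Levi subgroup that is not a torus.

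Let $m\ge1$ and $\pi'=\xi_2\times\dots\times\xi_m\rtimes1$. By Frobenius reciprocity, a nonzero homomorphism gives a nonzero map $\Jac\cF_m(V)\to\xi_1\boxtimes\pi'$. By induction this map kills the submodule $V^\circ$ of Lemma~\ref{seq}. Hence $\Jac V$ has an irreducible subquotient $\chi\boxtimes V'$ with
\[
e(\chi)=e(\xi_1)-\tfrac12\in(-1,0),\qquad\Hom(\cF_{m-1}(V'),\pi')\ne0.
\]
Such a $\chi$ cannot come from $\Jac V_0$. By the geometric lemma \cite{BZ,HM} it comes from one of the $\chi_i$, and $V'$ is a subquotient of the induced representation with $\chi_i$ omitted. So $V'$ is degenerate, which contradicts the induction hypothesis.
\end{proof}

\section{\textbf{Residual representation}}\label{sec:res}

We begin with a local lemma of a familiar kind; compare \cite[Appendix B]{JZ}. We use the following result \cite[I.6.3]{MW1}. For irreducible tempered representations $\delta,\eta$ of general linear groups, the standard intertwining operator $\delta|\cdot|^u\times\eta\to\eta\times\delta|\cdot|^u$, divided by $L(u,\delta\times\eta^\vee)$, is holomorphic for $\Re u>-1$ and bijective for $|\Re u|<1$.

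\begin{lem}\label{sort}
Let $s_0\ge\frac12$ and let $\tau_v$ be as in \eqref{JS}. Let $\pi_v$ be the Langlands quotient of
\[
S=\eta_1|\cdot|^{y_1}\times\dots\times\eta_l|\cdot|^{y_l}\rtimes\pi_0,\qquad s_0>y_1>\dots>y_l>0,
\]
with $\eta_j$ and $\pi_0$ tempered. Then $\tau_v|\cdot|^{s_0}\rtimes\pi_v$ is a quotient of the standard module with data $\delta_i|\cdot|^{s_0+x_i}$, $\eta_j|\cdot|^{y_j}$ and $\pi_0$. Moreover, if $\cM_v(s)$ is the standard intertwining operator on $\tau_v|\cdot|^s\rtimes\pi_v$, then $L(s,\tau_v\times\pi_v)^{-1}\cM_v(s)$ is holomorphic and nonzero at $s_0$.
\end{lem}

We write $J(\tau_v|\cdot|^{s_0},\pi_v)$ for the Langlands quotient of this standard module.

\begin{proof}
Let $A(s)$ be the standard operator on $\tau_v|\cdot|^s\rtimes S$ that moves $\eta_j$ in front of $\delta_i$ whenever $y_j\ge s_0+x_i$. Let $L_A(s)$ be the product of the factors $L(s+x_i-y_j,\delta_i\times\eta_j^\vee)$ over these pairs. For these pairs $-\frac12<s_0+x_i-y_j\le0$, so $L_A(s)^{-1}A(s)$ is holomorphic and bijective at $s_0$. Its target there is the standard module in the statement. This proves the first assertion.

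The long intertwining operator of $S$ has image $\pi_v$. Composing $\cM_v(s)$ with the resulting surjection and injection gives a standard operator on $\tau_v|\cdot|^s\rtimes S$, which inverts all positive roots not internal to $\tau_v$. It factors as $B(s)A(s)$, where the exponent at $s_0$ is strictly positive on every root inverted by $B(s)$. The rank-one factors of $B(s)$ have tempered data, so they converge near $s_0$ (\cite{BJ}, \cite[Chapter 10]{Wa}). Thus $B(s)$ is holomorphic at $s_0$, and it is nonzero there, as one sees on sections supported in the open cell. Finally, $L(s,\tau_v\times\pi_v)/L_A(s)$ is a product of tempered $L$-factors whose arguments are positive at $s_0$, so it is finite and nonzero there.
\end{proof}

Let $M_0$ be a discrete tempered parameter for a group of the series $G$, and let $\rho\in\aut{M_0}$. Let $\tau$ be a self-dual cuspidal representation of $\GL_b(\A)$. We consider the Eisenstein series $E(\phi,s)$ induced from $\tau|\cdot|^s\boxtimes\pi$, and its intertwining operator $\cM(s)$, in three cases:
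\begin{enumerate}
\item[(a)] $\pi=\rho$, the type of $\tau$ is opposite to that of $M_0$, and $s_0=\frac12$;
\item[(b)] $\pi=\rho$, $\tau$ is a summand of $M_0$, and $s_0=1$;
\item[(c)] $\pi=\cE^0(\sigma,\rho)\ne0$ comes from case (a) with $\sigma$ on $\GL_a$, $\tau$ is a summand of $M_0$, and $s_0=1$.
\end{enumerate}

\begin{prop}\label{res}
In each case $E(\phi,s)$ has at most a simple pole at $s_0$. Let $\cE$ be the space of residues.
\begin{enumerate}
\item In case {\rm(a)}, $\cE\ne0$ if and only if $L(\frac12,\tau\times M_0)\ne0$. In cases {\rm(b)} and {\rm(c)}, $\cE\ne0$.
\item If $\cE\ne0$, it is an irreducible discrete representation with local components $J(\tau_v|\cdot|^{s_0},\pi_v)$.
\item For $\vi\in\cE$, the $\tau$-isotypic part of $\vi_{P_b}$ lies in $\tau|\cdot|^{-s_0}\rtimes\pi$, and is nonzero if $\vi\ne0$. In cases {\rm(a)} and {\rm(b)} it is all of $\vi_{P_b}$.
\item For $0<j<b$ we have $\vi_{P_j}=0$, except possibly in case {\rm(c)} with $j=a$. There the restriction of $\vi_{P_a}(\,\cdot\,g)$ to the symplectic or metaplectic factor lies in $\cE^1(\tau,\rho)$.
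\end{enumerate}
\end{prop}

\begin{proof}
We treat (a) and (b) before (c). Lemma~\ref{sort} applies at every place, by \eqref{JS} and, in case (c), by (2) for case (a). Together with the Gindikin--Karpelevich formula (see \cite[\S3]{GJR} for the cover), it shows that $\cM(s)$ is the product of
\[
\frac{L(s,\tau\times\pi)\,L(2s,\tau,\Ad)}{L(s+1,\tau\times\pi)\,L(2s+1,\tau,\Ad)}
\]
and an operator that is holomorphic and nonzero at $s_0$. The denominator is finite and nonzero at $s_0$. In case (a), $L(2s,\tau,\Ad)$ has a simple pole there. In cases (b) and (c), $L(s,\tau\times M_0)$ has a simple pole there. In case (c) the additional factors $L(s\pm\frac12,\tau\times\sigma)$ are finite and nonzero at $1$, because $L(\frac12,\sigma\times M_0)\ne0$. So $\cM(s)$ has at most a simple pole at $s_0$, and has one exactly in the situations listed in (1).

The order of the pole of $E(\phi,s)$ is that of the cuspidal components of its constant terms \cite[I.3.4, II.1.7]{MW2}. In cases (a) and (b) the only nonzero proper constant term is $\phi_s+\cM(s)\phi_s$, along $P_b$.

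In case (c), the constant term embeds $\pi$ in $\sigma|\cdot|^{-1/2}\rtimes\rho$; let $\phi_s^0$ be the corresponding image of $\phi_s$. The series $E(\phi,s)$ is a residue of a cuspidal Eisenstein series in two variables, and its cuspidal components are
\[
\phi_s^0,\qquad\cM_1\phi_s^0,\qquad\cM_2\cM_1\phi_s^0,\qquad\cM_3\cM_2\cM_1\phi_s^0=(\cM(s)\phi_s)^0.
\]
Here $\cM_1$ and $\cM_3$ interchange $\tau$ and $\sigma$ in $\GL_{a+b}$, at the parameters $s+\frac12$ and $s-\frac12$. They are holomorphic at $s=1$, by the result of \cite{MW1} quoted above and because $L(u,\tau\times\sigma)$ is entire. The operator $\cM_2$ is that of case (b). So the pole is simple. If $a<b$, the constant term along $P_a$ is the Eisenstein series of case (b) on the Levi subgroup, formed with $\cM_1\phi_s^0$. This proves (1) and (4), and identifies the $\tau$-isotypic part in (3) with the residue of $\cM(s)\phi_s$.

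The cuspidal exponents of the residues are $-s_0$ in cases (a) and (b), and $(-\frac12,-1)$, $(-1,-\frac12)$ in case (c). So the residues are square-integrable \cite[I.4.11]{MW2}, and $\cE$ is a semisimple quotient of $\tau|\cdot|^{s_0}\rtimes\pi$. A standard module has a unique maximal proper submodule, so Lemma~\ref{sort} gives (2). Irreducibility then completes (3).
\end{proof}

\begin{cor}\label{van}
In cases {\rm(b)} and {\rm(c)}, let $\cE=\cE^1(\tau,\pi)$ be a representation of $G_k$. Let $\rho'\in\aut{N_0}$, where $N_0$ is a discrete tempered parameter for $G'_m$ and $m<k$. Then $\FJ(\cE,\rho',\nu_{W_m})=0$.
\end{cor}

\begin{proof}
Choose an odd finite place $v$ where all data are unramified and the quadratic central character of $\tau$ is trivial. The Satake parameter of $\cE_v$ contains $\tau_v|\cdot|\oplus\tau_v\oplus\tau_v|\cdot|^{-1}$. If $b=1$, then $G=\Sp$ and $\tau_v=1$; let $V_0$ be the trivial representation of $\Sp_2$. If $b\ge2$, the parameter of $\tau_v$ is self-dual with determinant $1$, so it contains a summand $\mu_0\oplus\mu_0^{-1}$ with $e(\mu_0)\ge0$; let $V_0=(\mu_0|\cdot|^{1/2}\circ\det_{\GL_2})\rtimes1$.

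In both cases some representation $\chi_1\times\dots\times\chi_l\rtimes V_0$ has a spherical vector with the Satake parameter of $\cE_v$. Hence $\cE_v$ is degenerate. A nonzero period would give a nonzero map $\cF_m(\cE_v)\to(\rho'_v)^\vee$. By \eqref{JS}, the target embeds in a principal series with all $|e(\xi_i)|<\frac12$. This contradicts Proposition~\ref{local}.
\end{proof}

\section{\textbf{Non-vanishing of the central value}}\label{sec:B}

Keep the notation of Section~\ref{sec:const}. Let $E(\phi,s)$ be the Eisenstein series on $G'_{m+b}$ induced from a cuspidal datum $\tau|\cdot|^s\boxtimes\rho'$ with $\tau$ self-dual. Let $d(g)$ be $|\det|$ of the $\GL_b$-part of $g$ in the Iwasawa decomposition. Since $P'$ carries the only nonzero proper constant term, Arthur's truncation is
\begin{equation}\label{trunc}
\Lambda^TE(g)=E(g)-\sum_{\gamma\in P'(F)\backslash\Sp_{2m+2b}(F)}E_{P'}(\gamma g)\,\mathbf 1_{d(\gamma g)>T}.
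\end{equation}
For large $T$ it is rapidly decreasing, locally uniformly in $s$ away from the poles of $E(\phi,s)$ \cite[I.2.13, IV.2]{MW2}.

Let $\Phi=\cF(\vi,f)$, with $\vi$ an automorphic form on $G_{n+b}$ and $f\in\nu_{W_{m+b}}$, and put
\[
c(t,\phi)=\delta_{P'}^{-1/2}(\bt)\int_K\int_{[\mathsf M]^1}\Phi_{P'}(\bt xk)\,\phi(xk)\,dx\,dk.
\]
The inner integral is a limit of finite sums of values $\cQ^\xi(\bt)$, formed with $\xi\in\tau$, $\vi'\in\rho'$ and the translate of $\vi$ by $k$. For large $\Re s$, the function $\Lambda^TE(\phi,s)$ is the sum over $\gamma$ of $\phi_s\mathbf 1_{d\le T}-\cM(s)\phi_s\mathbf 1_{d>T}$. Unfolding gives
\begin{equation}\label{MS}
\int_{[\Sp_{2m+2b}]}\Phi\cdot\Lambda^TE(\phi,s)
=\int_0^Tc(t,\phi)\,t^{s}\,\frac{dt}t-\int_T^\infty c(t,\cM(s)\phi)\,t^{-s}\,\frac{dt}t.
\end{equation}
The unfolded integrals converge absolutely for large $\Re s$, because $\Phi$ has moderate growth and the sections are cuspidal on $\mathsf M$. The left side is meromorphic in $s$, and holomorphic wherever $E(\phi,s)$ is.

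\begin{proof}[Proof of Theorem~\ref{B}]
Let $\tau$ be a summand of $M'$, on $\GL_b$, and take $\mathcal A=\cE^1(\tau,\pi)$. For all $\vi'\in\rho'$ and $f_2$, the functions $\cP_0,\dots,\cP_{b-1}$ vanish, by Proposition~\ref{res}(4) and Corollary~\ref{van}. So Proposition~\ref{const} applies.

For $\xi\in\tau$, Proposition~\ref{res}(3) gives $\cP_b^\xi(\bt g)=\delta_P^{1/2}(\bt)\,t^{-1}\cP_b^\xi(g)$. By Proposition~\ref{const}(1) and \eqref{mod},
\[
c(t,\phi)=t^{-1/2}c(1,\phi)\qquad\text{for all }\vi\in\mathcal A,\ f\text{ and }\phi.
\]
Restricted to the Levi subgroup, the $\tau$-isotypic parts of the $\vi_P$ form a nonzero invariant subspace of $\tau\boxtimes\pi$, hence a dense one. As $\FJ(\pi,\rho',\nu_{W_m})\ne0$, some $\cP_b^\xi$ is nonzero. By Proposition~\ref{const}(2) we can choose $\vi$ and $f$ so that $\Phi_{P'}$ pairs nontrivially with $\tau\boxtimes\rho'$ on $[\mathsf M]^1$. Since $\phi$ ranges over a full induced representation, $c(1,\phi)\ne0$ for some $\phi$.

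The right side of \eqref{MS} is now
\[
c(1,\phi)\,\frac{T^{s-1/2}}{s-\frac12}-c(1,\cM(s)\phi)\,\frac{T^{-s-1/2}}{s+\frac12}.
\]
If $E(\phi,s)$ were holomorphic at $\frac12$, then so would be $\cM(s)\phi$ and the left side of \eqref{MS}, while the first term above has a pole. Hence $\cE^0(\tau,\rho')\ne0$, and Proposition~\ref{res}(1) gives $L(\frac12,\tau\times N_0)\ne0$. It remains to take the product over $\tau$.
\end{proof}

\section{\textbf{Non-tempered GGP conjecture}}\label{sec:non}

We now assume the hypotheses of Theorem~\ref{A}, and put $N_0=\sigma\boxplus N'$. To match Section~\ref{sec:const}, we rename the ranks so that $\pi_1$ and $\pi_2$ are representations of $G_{n+a}$ and $G'_{m+a}$, and we take $b=a$.

\subsection{Residual realization}

\begin{prop}\label{real}
There are $\rho\in\aut{M'}$ and $\rho'\in\aut{N_0}$ such that $\pi_1=\cE^0(\sigma,\rho)$ and $\pi_2=\cE^1(\sigma,\rho')$ as spaces of automorphic forms.
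\end{prop}

\begin{proof}
The parameter $\phi_M$ is obtained from $M'$ by adding $\sigma|\cdot|^{\pm1/2}$, and $\phi_N$ is obtained from $N_0$ by adding $\sigma|\cdot|^{\pm1}$. By \eqref{JS}, the added terms have no bounded part at any place. By (A2), therefore,
\[
\pi_{1,v}=J(\sigma_v|\cdot|^{1/2},\rho_v),\qquad\pi_{2,v}=J(\sigma_v|\cdot|,\rho'_v),
\]
where $\rho_v$ and $\rho'_v$ lie in the $L$-packets of $M'_v$ and $N_{0,v}$ and have the same signs as $\pi_{1,v}$ and $\pi_{2,v}$ at corresponding summands.

The right side of \eqref{mult} is also unchanged. Replacing $\sigma\boxtimes[2]$ by $\sigma$ changes no exponent modulo $2$. Deleting $\sigma\boxtimes[1]$ removes, at a summand $\tau$ of $M'$, the factor $\epsilon(\frac12,\sigma\times\tau)$, which is $1$ because $L(\frac12,\sigma\times\tau)\ne0$. So $\rho=\bigotimes\rho_v$ and $\rho'=\bigotimes\rho'_v$ occur in the discrete spectrum by (A1). By Proposition~\ref{res}, $\cE^0(\sigma,\rho)$ and $\cE^1(\sigma,\rho')$ are discrete and isomorphic to $\pi_1$ and $\pi_2$. Multiplicity one gives equality.
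\end{proof}

\subsection{Convergence of the period}

\begin{lem}\label{conv}
For $\vi_1\in\pi_1$, $\vi_2\in\pi_2$ and $f\in\nu_{W_{m+a}}$, the double integral \eqref{period} converges absolutely, and
\[
\FJ(\vi_1,\vi_2,f)=\lim_{T\to\infty}\int_{[\Sp_{2m+2a}]}\cF(\vi_1,f)\cdot\Lambda^T\vi_2.
\]
\end{lem}

\begin{proof}
Write $\delta_P^{1/2}(\bt)=t^\kappa$, so that $\delta_{P'}^{1/2}(\bt)=t^{\kappa-r}$. We claim that, for some $B$,
\begin{equation}\label{est}
\int_{[N_{n+a,r}]}|\vi_1(u\bt g)|\,du\ll t^{\kappa-r}\|g\|^B\qquad(t\ge1).
\end{equation}
We have $N_{n+a,r}=R\,(N_{n+a,r}\cap P)$ with $R=R_1\cdots R_r$. The map $u\mapsto\bt^{-1}u\bt$ is bounded on compact subsets of the second factor, which can therefore be absorbed in $g$. So it suffices to integrate over $p$ in a compact subset of $R(\A)$.

Choose $\gamma\in\GL_{a+r}(F)$ such that $x=\gamma p\bt$ lies in a Siegel set of $\GL_{a+r}$. Let $t_1\gg\dots\gg t_{a+r}$ be the absolute values of its diagonal coordinates, so that $\prod t_i=t$, and put $d(x)=t_1\cdots t_a$. The number $t_{a+r}$ is the height of $wp\bt$ for a nonzero rational row vector $w$, so $t_{a+r}\gg1$. Hence $x$ lies in a Siegel set of $G_{n+a}$. The only cuspidal component of $\vi_1$ is along $P$, with negative exponent. So \cite[I.4.1]{MW2} gives, for every $A>0$,
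\[
|\vi_1(p\bt g)|=|\vi_1(xg)|\ll\|g\|^Bd(x)^\kappa(t_{a+1}\cdots t_{a+r})^{-A}=\|g\|^Bt^{-A}d(x)^{\kappa+A}.
\]
(Translation by $g$ changes reduced coordinates by at most a power of $\|g\|$.) Take $\alpha=\kappa+A>a+r$. Then $d(x)^\alpha$ is one term of the convergent Eisenstein series $E_\alpha(p\bt)=\sum_\gamma d(\gamma p\bt)^\alpha$ on $\GL_{a+r}$, attached to the parabolic subgroup of type $(a,r)$. The Bruhat decomposition gives its constant term:
\[
\int_{[R]}E_\alpha(p\bt)\,dp=\sum_{i=0}^{\min(a,r)}c_i\,t^{(a-i)(\alpha-r+i)/a}\ll t^{\alpha-r}.
\]
This proves \eqref{est}.

The mixed model gives $|\Theta_f(u\bt g)|\ll t^{1/2}\|g\|^B$. Also $\vi_{2,P'}(\bt xk)=t^{\kappa-r-1}\vi_{2,P'}(xk)$, and this is rapidly decreasing in $x\in[\mathsf M]^1$. In Iwasawa coordinates we obtain
\begin{equation}\label{tail}
\int_{\substack{P'(F)\backslash\Sp_{2m+2a}(\A)\\ d(g)>T}}\ \int_{[N_{n+a,r}]}|\vi_1(ug)\,\Theta_f(ug)\,\vi_{2,P'}(g)|\,du\,dg
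\ll\int_T^\infty t^{-1/2}\,\frac{dt}t\ll T^{-1/2}.
\end{equation}
Formula \eqref{trunc} holds for the residue $\vi_2$, and $\Lambda^T\vi_2$ is rapidly decreasing. Both assertions follow.
\end{proof}

\begin{rem}\label{reg}
The same estimate shows directly that mixed truncation yields this integral. Mixed truncation subtracts, for each proper standard parabolic subgroup, an integral over the region beyond $T$ in which the three forms are replaced by their constant terms. The regularized period is the part of the result that is constant in $T$. Only $P'$ contributes, since the other constant terms of $\vi_2$ vanish. The majorants used above also bound $\sum_{\gamma\in R(F)}|\vi_{1,P}(\gamma p\bt g)|$ and the constant term of $\Theta_f$. So the subtracted term is $O(T^{-1/2})$, as in \eqref{tail}.
\end{rem}

\subsection{The GGP implication}

\begin{proof}[Proof of Theorem~\ref{A}]
The pair is relevant: match $\sigma\boxtimes[1]$ with $\sigma\boxtimes[2]$, and every other summand $\tau\boxtimes[0]$ with $\tau\boxtimes[-1]=0$. The Clebsch--Gordan rule gives
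\begin{align*}
M\otimes N&=(\sigma\otimes\sigma)([3]+[1])+(\sigma\otimes N')[1]+(\sigma\otimes M')[2]+M'\otimes N',\\
\Ad(M)&=\Ad(\sigma)[2]+\Ad'(\sigma)+(\sigma\otimes M')[1]+\Ad(M'),\\
\Ad'(N)&=\Ad(\sigma)[2]+\Ad'(\sigma)([4]+[0])+(\sigma\otimes N')[2]+\Ad'(N').
\end{align*}
In the three factors of $L(z,M,N)$, the first terms of these lines give poles at $z=0$ of orders $4$, $2$ and $2$, which cancel. By Subsection~\ref{Lfun} and $L(\frac12,\sigma\times M')\ne0$, all other terms except $M'\otimes N'$ give finite nonzero values. Hence
\[
\ord_{z=0}L(z,M,N)=\ord_{s=1/2}L(s,M'\times N').
\]

Suppose that $L(\frac12,M'\times N')=0$. We must show that the period vanishes. Take $\rho$ and $\rho'$ from Proposition~\ref{real}. Since $L(\frac12,M'\times N_0)=0$, the two cases of Theorem~\ref{B} give
\[
\FJ(\rho,\rho',\nu_{W_m})=0,\qquad\FJ(\pi_1,\rho',\nu_{W_m})=0.
\]
For $\mathcal A=\pi_1$ and $\vi'\in\rho'$, these say that $\cP_a=0$ and $\cP_0=0$. The intermediate $\cP_j$ vanish by Proposition~\ref{res}(4). By Proposition~\ref{const}(1), every $\cQ^\xi(\bt)$ is zero.

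Now apply \eqref{MS} to $\Phi=\cF(\vi_1,f)$ and the Eisenstein series of $\sigma\boxtimes\rho'$. All $c(t,\phi)$ vanish, so $\int\Phi\cdot\Lambda^TE(\phi,s)=0$ identically in $s$. Taking the residue at $s=1$ gives $\int\Phi\cdot\Lambda^T\vi_2=0$ for all $\vi_2\in\pi_2$. By Lemma~\ref{conv}, $\FJ(\vi_1,\vi_2,f)=0$.
\end{proof}

\end{document}
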